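\documentclass[pre,a4paper,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{\bf Uncertainty Relations in Statistical Mechanics: rigorous results for finite lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uncertainty relation between a discrete mechanical variable and its conjugated affinity, for a system in contact with a finite reservoir. For Ising models this relation has so far rested on numerical evidence. For the ferromagnet, in any dimension $d\ge2$, we prove that the uncertainty product exceeds one when system and reservoir are large and comparable in size. This holds at every energy density inside the spectrum, including the critical one. Away from criticality the product tends to one from above, and we express its leading correction through the specific heat. For the paramagnet we prove the relation for all sizes, provided that each boundary state has probability at most $e^{-5}$. For the logarithmic form of the affinity we show that a previously proposed threshold of $0.01$ is insufficient, and we derive a valid one.
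\end{abstract}

\maketitle

\section{Introduction}

When two bodies exchange a conserved quantity $X$, both $X$ and the affinity that drives the exchange fluctuate. If $X$ has a smooth density $p$ that vanishes at the boundary of its domain, the affinity $\Gamma=-\partial\ln p/\partial X$ obeys
\begin{equation}
\Pi\equiv\av{(\Delta X)^2}\av{\Gamma^2}\ge1 .
\label{eq:UR}
\end{equation}
For the energy of weakly coupled bodies, $\Gamma$ is the difference of their inverse temperatures. Relations of this kind are forms of the Cram\'er--Rao inequality. They were obtained by Gilmore, Schl\"ogl, and Vel\'azquez and Curilef \cite{classic}, and their history is reviewed by Uffink and van Lith \cite{Uffink}. Miller and Anders \cite{Miller} extended the version based on temperature estimation to strongly coupled quantum systems.

In a lattice system $X$ is discrete, its extreme values have positive probability, and (\ref{eq:UR}) can fail. Torrents, Vives and Planes \cite{TVP} examined it numerically for small Ising paramagnets and two-dimensional ferromagnets. They concluded that it fails only if the boundary states have probability above $0.01$, and that otherwise $\Pi$ tends to $1$ from above as the universe grows.

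To our knowledge neither conclusion has been proved. Existing discrete Cram\'er--Rao inequalities use other definitions of the Fisher information $\av{\Gamma^2}$ \cite{Nishiyama,Ball}. The recent ones of Ball and G\'argy\'an \cite{Ball} either impose an alternating-sum condition on $p$ or add $1/4$ to the variance. The expansion of the Fisher information about its Gaussian value is known for sums of independent continuous variables \cite{BCG}, and convergence is known for positively correlated variables after Gaussian smoothing \cite{Johnson}. Local limit theorems for Gibbs measures \cite{DT,CO} are not enough here. The affinity contains $1/p$, so it must be controlled up to the edges of the spectrum.

The aim of this paper is to prove the relation in both models and to find how equality is approached. Section \ref{sec:Rel} gives exact identities for discrete variables. Section \ref{sec:Para} derives thresholds for the paramagnet that hold at all sizes (Results 1 and 2). Section \ref{sec:Ferro} proves that $\Pi>1$ for large ferromagnets in any dimension $d\geq 2$ (Result 3) and computes the leading correction (Result 4). Section \ref{sec:Concl} discusses these results and their limits.

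\section{\label{sec:Rel}Uncertainty relations for discrete variables}

\subsection{Affinities and boundary states}

Let $X$ take finitely many integer values, or levels, with probabilities $p_k$. Write $Y_k=k-\av X$ and $v=\av{Y^2}>0$. On the levels with $p_k>0$, the two affinities of Ref.~\cite{TVP} are
\begin{equation}
\Gamma_k=\frac{p_{k-1}-p_{k+1}}{2p_k},\qquad
\Gamma^{\ln}_k=\frac12\ln\frac{p_{k-1}}{p_{k+1}} .
\end{equation}
In the first, inaccessible levels enter with $p=0$. The second is used when the support is an interval, with one-sided differences at the two ends. We set $\Pi=v\av{\Gamma^2}$ and $\Pi^{\ln}=v\av{(\Gamma^{\ln})^2}$.

A level with $p_k>0$ is a boundary state if $p_{k-1}=0$ or $p_{k+1}=0$. The total probability of the boundary states is denoted by $b$.

No condition on $b$ alone can ensure (\ref{eq:UR}) for every distribution. On $0\le k\le2n$, take $p_k\propto1$ for even $k$ and $p_k\propto\delta$ for odd $k$. Then $b\le2/(n+1)$ and $|\Gamma|\le\delta/2$, so $b$ and $\Pi$ can both be made arbitrarily small. For $\delta=1$ one has $\Pi^{\ln}=0$. A proof must therefore use the structure of the model.

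\subsection{Exact relations}

Summation by parts gives, for any function $f$,
\[
\av{f\Gamma}=\frac12\sum_kp_k\left[f_{k+1}\mathbf 1_{p_{k+1}>0}-f_{k-1}\mathbf 1_{p_{k-1}>0}\right].
\]
Choosing $f=1$ and $f=Y$, we find $|\av\Gamma|\le b/2$ and $\av{Y\Gamma}=1-B/2$, where
\begin{equation}
B=\sum_{k:\,p_{k-1}=0}(1-Y_k)p_k+\sum_{k:\,p_{k+1}=0}(1+Y_k)p_k .
\end{equation}
Let $R=\Gamma-Y/v$ be the departure of the affinity from its Gaussian form. Expanding $\av{R^2}$ gives
\begin{equation}
\Pi-1=v\av{R^2}-B .
\label{eq:id1}
\end{equation}
Projecting $\Gamma$ on the orthogonal functions $1$ and $Y$ gives instead
\begin{equation}
\Pi=(1-B/2)^2+v\av\Gamma^2+v\min_{a,a'}\av{(\Gamma-aX-a')^2}.
\label{eq:id2}
\end{equation}
We shall prove the uncertainty relation from (\ref{eq:id1}), by showing that the levels near the boundary already contribute more than $B$ to $v\av{R^2}$. Equation (\ref{eq:id2}) will give the size of $\Pi-1$.

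\section{Lattice systems}

\subsection{\label{sec:Para}Paramagnetic Ising system}

The universe has $M$ non-interacting spins, of which $m$ are up and $m'=M-m$ are down. The system contains $n$ spins, and $X$ counts its up spins:
\begin{equation}
p_k=\binom mk\binom{m'}{n-k}\Big/\binom Mn,\qquad
v=\frac{nmm'(M-n)}{M^2(M-1)} .
\label{eq:hyp}
\end{equation}
Exchanging system and reservoir, up and down, or $n$ and $m$ at most shifts or reflects this law. We may thus assume $1\le n\le m\le M/2$, so that the boundary states are $0$ and $n$. Define
\[
\mu=\av X=\frac{nm}M,\qquad \nu=n-\mu\ge\mu,\qquad D=m'-n+1,\qquad D'=m-n+1\le D .
\]

\subsubsection{Difference affinity}

Here $B=(1+\mu)p_0+(1+\nu)p_n$. Since $p_1/p_0=\mu M/D$ and $p_{n-1}/p_n=\nu M/D'$,
\[
vR_0^2=\frac{\mu^2}{v}\left(\frac{Mv}{2D}-1\right)^2,\qquad
vR_n^2=\frac{\nu^2}{v}\left(\frac{Mv}{2D'}-1\right)^2 .
\]
Put $t=M/D>1$ and $\tau=tv/\mu$, and suppose that
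\begin{equation}
\mu>\frac2\tau+2\sqrt{\frac{1+1/\mu}{t\tau}} .
\label{eq:crit}
\end{equation}
This says that $Mv/2D>1$ and $vR_0^2>1+\mu$. Because $\nu\ge\mu$ and $D'\le D$, it also implies $vR_n^2>1+\nu$. Equation (\ref{eq:id1}) then gives $\Pi>1$.

From (\ref{eq:hyp}),
\begin{equation}
\tau=\frac{m'(M-n)}{D(M-1)}=1+\frac{(n-1)(m-1)}{D(M-1)}\ge1 .
\label{eq:tau}
\end{equation}
Hence (\ref{eq:crit}) holds whenever $\mu\ge17/4$. We now show that it also holds whenever $p_0\le e^{-5}$.

First, $M-D=m+n-1$, and the convexity of $\operatorname{artanh}$ on $[0,1)$ gives
\[
\ln\frac1{p_0}=\sum_{j=0}^{n-1}\ln\frac{M-j}{D+j}
=\sum_{j=0}^{n-1}2\operatorname{artanh}\frac{M-D-2j}{M+D}
\le\frac{nm\ln t}{M-D}=\mu\,g(t),
\qquad g(t)\equiv\frac{t\ln t}{t-1}.
\]
Thus $\mu\ge5/g$, and it suffices to prove
\begin{equation}
\Psi\equiv\frac{2g}\tau+2\sqrt{\frac{g^2}{t}\,\frac{1+g/5}{\tau}}<5 .
\end{equation}
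The function $g=\int_0^1t\,(1-s+st)^{-1}ds$ is increasing and concave. For $t=e^{2x}$ we have $g^2/t=(x/\sinh x)^2$, which is at most $1$ and decreases with $t$.

Second, $m'$ and $M-n$ are both at least $M/2$, and their sum is $M+D-1$. Their product is therefore at least $\frac M2(\frac M2+D-1)$. Also $M\ge10$, since $\binom94<e^5\le1/p_0\le\binom Mn$. For $t\ge2$, Eq.~(\ref{eq:tau}) now gives
\[
\tau\ge1+\frac{(t-2)(M-2)}{4(M-1)}\ge1+\frac29(t-2).
\]
As $g'(2)/g(2)=(1-\ln2)/(2\ln2)<2/9$, concavity yields $g/\tau\le g(2)<1.3863$. For $t\le2$ the same bound follows from $\tau\ge1$.

If $t\ge1.9$, then $g^2/t<0.9664$ and
$\Psi<2.7726+2\sqrt{0.9664\times1.2773}<4.995$.
If $t\le1.9$, then $g<1.356$ and $\Psi<2.712+2\sqrt{1.2712}<4.97$. We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it For the paramagnet, with any sizes of system and reservoir and any total energy, $\Pi>1$ if each of the two boundary states has probability at most $e^{-5}\approx1/148$. The same holds if $\av X$ is at least $17/4$ away from both boundary states.}
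\medskip

The first threshold cannot be raised to $1/64$. For $n=6$ and $m=M/2$, both boundary probabilities are below $1/64$. As $M\to\infty$ the law becomes binomial, and
\[
\Pi\to\frac32\cdot\frac2{64}\left(9+\frac{49}6+\frac{49}{15}\right)=\frac{613}{640}<1 .
\]

\subsubsection{Logarithmic affinity}

For $\Gamma^{\ln}$, the condition $b<0.01$ is not sufficient. Take $n=10$ and $m/M=0.37$, and let $M\to\infty$. Then $b=0.63^{10}+0.37^{10}<0.0099$, $v=2.331$, and $p_k/p_{k-1}=37(11-k)/(63k)$. The eleven numbers $10^4p_k(\Gamma_k^{\ln})^2$, each rounded up, are
\[
309,\ 1088,\ 772,\ 136,\ 64,\ 492,\ 693,\ 484,\ 198,\ 49,\ 4 .
\]
Hence $\Pi^{\ln}\le2.331\times0.4289<1$. By continuity the failure persists for large finite reservoirs.

A threshold independent of size nevertheless exists. Let $n\ge2$. For $1\le k\le n$ set
\[
(x_1,x_2,x_3,x_4)=(k,\ k+D-1,\ n-k+1,\ m-k+1),\qquad S_k=\sum_i\frac1{x_i},
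\]
\[
w_k=\frac{p_kx_1x_2}M=\frac{p_{k-1}x_3x_4}M ,
\]
and let $w_0=w_{n+1}=0$. One checks that $w_k-w_{k+1}=p_kY_k$. This gives the standard covariance identity \cite{CP}
\[
\av{Yf}=\sum_{k=1}^nw_k(f_k-f_{k-1}),\qquad \sum_kw_k=v .
\]
We apply it to $f=\Gamma^{\ln}$. The terms $k=1$ and $k=n$ are positive because $\ln p_k$ is concave. For $2\le k\le n-1$,
\[
\Gamma^{\ln}_k-\Gamma^{\ln}_{k-1}=\sum_i\operatorname{artanh}\frac1{x_i}
\ge S_k+\frac13\sum_i\frac1{x_i^3}\ge S_k+\frac{S_k^3}{48}.
\]
Summing the identity $Mw_kS_k=p_k(x_1+x_2)+p_{k-1}(x_3+x_4)$, we get
\[
\sum_{k=2}^{n-1}w_kS_k=1-\Delta,\qquad
\Delta\equiv p_0\left(1+\mu+\frac\mu D\right)+p_n\left(1+\nu+\frac\nu{D'}\right).
\]
H\"older's inequality gives $\sum_{k=2}^{n-1}w_kS_k^3\ge(1-\Delta)^3/v^2$. By the Schwarz inequality,
\begin{equation}
\sqrt{\Pi^{\ln}}\ge\av{Y\Gamma^{\ln}}\ge1-\Delta+\frac{(1-\Delta)^3}{48v^2}.
\label{eq:log}
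\end{equation}

Finally, $p_0\le(m'/M)^n\le e^{-\mu}$, and likewise $p_n\le e^{-\nu}$. Also $v\le\mu\le\nu$. If $p_0,p_n\le e^{-\ell}$ with $\ell\ge3$, it follows that
\[
\Delta\le2(1+2\ell)e^{-\ell},\qquad 48v^2\Delta\le96\,\ell^2(1+2\ell)e^{-\ell}.
\]
For $e^{-\ell}=10^{-6}$ these bounds are below $10^{-4}$ and $0.53$, so the right side of (\ref{eq:log}) exceeds one.

\medskip\noindent
{\bf Result 2.} {\it For the paramagnet, $b<0.01$ does not imply $\Pi^{\ln}\ge1$. The bound (\ref{eq:log}) holds for all $2\le n\le m\le M/2$, and $\Pi^{\ln}>1$ if each boundary state has probability at most $10^{-6}$.}

\subsection{\label{sec:Ferro}Ferromagnetic Ising system}

The universe is a periodic lattice of $V=L^d$ spins, $d\ge2$, with nearest-neighbour Hamiltonian $\mathcal H=-\sum s_xs_y$. All configurations with a given attainable energy $E^U$ are equally likely. The system is a box $\Lambda$ of $\alpha V$ sites, and the reservoir $\Lambda'$ is its complement.

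Call a bond broken if its two spins differ, and let $n_x$ be the number of broken bonds at site $x$. For either part $P$, define
\[
X_P=\sum_{x\in P}n_x,\qquad u_P=\frac{X_P}{2d|P|}\in[0,1].
\]
As in Ref.~\cite{TVP}, the interface bonds are shared equally, so the energy of $P$ is $X_P-d|P|$. Our variable is $X=X_\Lambda$.

Write $X_\Lambda+X_{\Lambda'}=4Q$. Flipping the spin at $x$ changes $Q$ by $d-n_x$, so $Q$ is an integer. A site of $P$ is interior if all its neighbours lie in $P$. Flipping such a site changes $X_P$ by $4(d-n_x)$ and leaves the energy of the other part unchanged.

The overall fraction of broken bonds is $u=\alpha u_\Lambda+(1-\alpha)u_{\Lambda'}$, and $E^U=dV(2u-1)$. We fix $\varepsilon>0$ and assume
\begin{equation}
\varepsilon L\le\text{each side of }\Lambda\le(1-\varepsilon)L,\qquad \varepsilon\le u\le1-\varepsilon .
\label{eq:ass}
\end{equation}
Below, $L$ is taken large after all other parameters have been fixed. The letters $c$ and $C$ denote positive constants that may depend on those parameters. All estimates are uniform in $L$, $\Lambda$ and $E^U$ under (\ref{eq:ass}).

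A star is a site, called its centre, together with its $2d$ neighbours. We fix a family of disjoint, mutually non-adjacent stars of two kinds. Each part contains at least $cV$ bulk stars, made of interior sites. There are also at least $cL^{d-1}$ interface stars, whose centre lies in $\Lambda$ and has exactly one neighbour outside. If an interface centre has $n_x=d$, flipping it conserves $Q$. It changes $X$ by $+1$ if the crossing bond was broken, and by $-1$ otherwise.

\subsubsection{Counting of states}

{\bf Adjusting the energy.} Fix $\eta>0$ and an integer $J\ge1$. Cut the interior sites of $P$, in lexicographic order, into $J$ consecutive slabs whose sizes differ by at most one. {\it If $\eta\le u_P\le1-\eta$, then $X_P$ can be changed by any multiple of $4$ of modulus at most $\eta|P|/J$, by altering only one slab and $2d$ prescribed bulk stars.}

To see this, first set the prescribed stars so that $d$ centres have $n_x=d-1$ and $d$ have $n_x=d+1$. This changes $X_P$ by $O(1)$. Suppose that the target value now lies below $X_P$. In some slab the mean of $n_x$ is at least $2d\eta-o(1)$, and every slab has surface $O(L^{d-1})$. Turning up all spins of that slab outside the prescribed stars would lower $X_P$ by at least $2d\eta|P|/J-o(V)$, which passes the target. We do this one site at a time and stop within $4d$ of the target. At most $d$ flips of the prescribed centres then reach it exactly. If the target lies above $X_P$, use a slab rich in unbroken bonds and write a chequerboard on it.

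\medskip
{\bf Abundance of patterns.} {\it On any nonempty level with $\eta\le u_P\le1-\eta$, all but a fraction $e^{-cV}$ of the configurations show each of the $2^{2d+1}$ spin patterns on at least $cV$ bulk stars of $P$.}

The argument is of the type introduced by Kesten for self-avoiding walks \cite{Kesten}. Let $W$ be the number of configurations on the level. Let $h=\lfloor\gamma V\rfloor$ with $\gamma$ small, and let $W'$ count those with fewer than $h$ copies of a given pattern.

In each of these $W'$ configurations, choose $h$ bulk stars of $P$ and write the pattern on them. There are at least $(c/\gamma)^h$ choices. The change in $X_P$ is a multiple of $4$ of modulus at most $Ch$. We undo it by the adjustment above, with $\eta/2$ in place of $\eta$ and $J=\lfloor c/\gamma\rfloor$. The outcome lies on the original level.

Given the outcome and the slab used, the chosen stars lie among at most $C\gamma V$ candidates. These are the prescribed stars, the stars meeting the slab, and at most $2h$ others that show the pattern. Once the chosen stars are known, the original configuration is known except on $C\gamma V$ specified sites. Hence
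\[
W'\,(c/\gamma)^h\le J\,2^{C\gamma V}W,
\]
with $c$ and $C$ independent of $\gamma$. Taking $\gamma$ small and summing over the patterns proves the claim.

\medskip
{\bf Ratios of probabilities.} For $\eta<\varepsilon$, call a level $\eta$-regular if both $u_\Lambda$ and $u_{\Lambda'}$ lie in $[\eta,1-\eta]$. These levels form an interval. Those below it are called $\eta$-low and those above it $\eta$-high. We claim:
\begin{enumerate}
\item[(a)] For every $A>1$ there is $\eta_A>0$ such that $p_{k+4d}\ge Ap_k$ on $\eta_A$-low levels and $p_{k-4d}\ge Ap_k$ on $\eta_A$-high levels.
\item[(b)] For every fixed $\eta$, $p_{k\pm1}\ge V^{-C}p_k$ on $\eta$-regular levels.
\item[(c)] $p_{k\pm1}\le e^{o(V)}p_k$, uniformly over all levels with $p_k>0$.
\end{enumerate}

For (a), let $f_P$ and $\bar f_P$ count the bulk centres of $P$ with $n_x=0$ and $n_x=2d$, respectively. Flipping one of the first kind in $\Lambda$ and one of the second kind in $\Lambda'$ conserves $Q$ and raises $X$ by $4d$. Counting these moves and their inverses gives
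\[
p_k\av{f_\Lambda\bar f_{\Lambda'}}_{X=k}=p_{k+4d}\av{\bar f_\Lambda f_{\Lambda'}}_{X=k+4d}.
\]
If $k$ is $\eta$-low, then $u_\Lambda<\eta$ or $u_{\Lambda'}>1-\eta$. The average on the right is therefore at most $2\eta V^2$.

On the left we have $u_\Lambda\le u\le1-\varepsilon$. If $u_\Lambda$ is below a small constant $\eta_0(d,\varepsilon)$, at least half the bulk centres of $\Lambda$ have $n_x=0$. Otherwise the abundance of patterns applies with $\eta_0$. The same reasoning applies to $\bar f_{\Lambda'}$, since $u_{\Lambda'}\ge\varepsilon$. The average on the left is thus at least $cV^2$, with $c$ independent of $\eta$. Taking $\eta$ small proves (a) for low levels. Exchanging the two parts proves it for high levels.

For (b), at least half the configurations on level $k$ contain every pattern $cV$ times in both parts. In such a configuration, prepare three interface stars and flip up to three of their centres, so that $X\equiv k\pm1\pmod4$. Each $X_P$ now differs from its value on level $k\pm1$ by a bounded multiple of $4$. Flips of bulk centres with $n_x=d\pm1$ remove these differences. Only $O(1)$ spins have changed, so the map is at most $V^C$-to-one.

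For (c), fix a configuration $\omega^0$ on level $k$. Given a configuration on level $k\pm1$, copy $\omega^0$ onto all non-interior sites. Each $X_P$ then differs from its value in $\omega^0$ by a multiple of $4$ of size $O(L^{d-1})$. If $\eta\le u_P\le1-\eta$, remove the difference by adjusting one of $J$ slabs. Otherwise copy $\omega^0$ onto all of $P$. In that case the erased spins are determined by one spin and a set of at most $C\eta V$ bonds, namely the broken or the unbroken ones, because $P$ is connected. The resulting map into level $k$ has multiplicity at most
\[
\exp\left\{CV\left[1/J+\eta\ln(1/\eta)\right]+o(V)\right\},
\]
where $C$ depends only on $d$. Since $J$ and $\eta$ are arbitrary, (c) follows.

\subsubsection{Validity of the uncertainty relation}

Let $\eta_*=\eta_2/2$, where $\eta_2$ is given by (a) with $A=2$. Starting from a level that is not $\eta_*$-regular, we can iterate (a) at least $cV$ times. Hence
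\begin{equation}
\mathrm{Prob}(X\text{ is not }\eta_*\text{-regular})\le e^{-cV}.
\label{eq:tail}
\end{equation}
In particular some $\eta_*$-regular level is nonempty. By (b), for each fixed $\eta\le\eta_*$ all $\eta$-regular levels are nonempty. It follows that $b\le e^{-cV}$.

Next we bound the variance from below. Consider the bulk stars whose $2d$ outer spins add up to $2$, and condition on all spins except the centres of these stars. At fixed $Q$, these centres form a paramagnet with a fixed number of up spins. Thus $X$ is a constant minus four times a variable of the form (\ref{eq:hyp}). By (\ref{eq:tail}) and the abundance of patterns, the corresponding numbers $n$, $M-n$, $m$ and $m'$ are all at least $cV$, with probability tending to one. The variance is at least the mean conditional variance, so
\begin{equation}
v\ge c_1V,\qquad |Y|/v\le C_1,
\label{eq:var}
\end{equation}
where $c_1$ and $C_1$ depend only on $d$ and $\varepsilon$.

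Now fix a large $A\ge2$. Let $[k_-,k_+]$ be the maximal interval of nonempty levels that contains the $\eta_*$-regular ones. It also contains all $(\eta_A/2)$-regular levels, so every level up to $k_-+8d$ is $\eta_A$-low. Put
\[
\hat p_j=\max_{k_-\le i\le j}p_i,\qquad \hat p_-=\hat p_{k_-+4d-1}.
\]
Applying (a) in each residue class modulo $4d$ gives
\[
\mathrm{Prob}(X\le k_-)\le8d\,\hat p_-,\qquad \hat p_{k_-+8d-1}\ge A\hat p_- .
\]
By the second inequality, some $j$ with $k_-+4d-1\le j\le k_-+8d-2$ satisfies $p_{j+1}\ge A^{1/(4d)}\hat p_j$. Since $p_{j-1},p_j\le\hat p_j$, Eq.~(\ref{eq:var}) gives
\[
p_j|R_j|\ge A'\hat p_j,\qquad A'\equiv\tfrac12\left(A^{1/(4d)}-1\right)-C_1>0 .
\]
Therefore $p_jR_j^2\ge A'^2\hat p_-$. The same holds near $k_+$, with a corresponding number $\hat p_+$.

Every boundary state satisfies $k\le k_-$ or $k\ge k_+$, and $|Y|\le2dV$. Consequently
\[
B\le16d(1+2dV)(\hat p_-+\hat p_+),\qquad
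v\av{R^2}\ge c_1A'^2V(\hat p_-+\hat p_+).
\]
For $A$ large enough, $v\av{R^2}>B$, and (\ref{eq:id1}) yields the following.

\medskip\noindent
{\bf Result 3.} {\it For every $d\ge2$ and $\varepsilon>0$ there is $L_0$ such that $\Pi>1$ for all $L\ge L_0$ and all systems and attainable energies satisfying (\ref{eq:ass}).}
\medskip

No decay of correlations has been used. The result therefore covers the critical energy and negative temperatures.

\subsubsection{Finite-size correction}

Fix an inverse temperature $\beta\ge0$ different from the critical value $\beta_c$. Let $\av\cdot_\beta$ be the canonical average on the torus, and suppose that
\begin{equation}
E^U=\av{\mathcal H}_\beta+O(\sqrt V).
\label{eq:EU}
\end{equation}
Our ensemble is the canonical one conditioned on $Q$. Let $V\chi_2$ and $V\chi_3$ be the second and third canonical cumulants of $\mathcal H$. Constants may now depend on $\beta$ and on the constant in (\ref{eq:EU}).

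\medskip
{\bf Cumulants.} We use one known property of the random-cluster representation \cite{Grimmett}. For $0<\beta\ne\beta_c$, consider a central edge of a box of side $r$. Its probabilities of being open under wired and free boundary conditions differ by at most $Ce^{-cr}$.

For $\beta<\beta_c$ this follows from the exponential decay of the wired probability that the centre is connected to the boundary (Ref.~\cite{DRT}, Theorem 1.2). For $d=2$ and $\beta>\beta_c$ it follows by duality. For $d\ge3$ and $\beta>\beta_c$ it follows from Ref.~\cite{DGR}, Corollary 1.4. That corollary states that events inside $[-r,r]^d$ and outside $[-2r,2r]^d$ are independent up to a relative error $e^{-cr}$.

Let $\zeta_F$ be the indicator that no bond of the set $F$ is broken. The Edwards--Sokal coupling \cite{Grimmett} gives
$\av{\zeta_F}_\beta=(1-e^{-2\beta})^{-|F|}\,\mathrm{Prob}(F\text{ is open})$.
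By monotone coupling, conditioning on edges at distance at least $r$ from $F$ changes this probability by at most $C|F|e^{-cr}$. For sets $F$ and $F'$ at distance $r$, we conclude that
\[
\left|\av{\zeta_F\zeta_{F'}}_\beta-\av{\zeta_F}_\beta\av{\zeta_{F'}}_\beta\right|\le C^{|F|+|F'|}e^{-cr}.
\]
At $\beta=0$ this holds by independence.

Any $j$ bonds of diameter $r$ split into two groups at distance at least $r/j$, measured between midpoints. Their joint cumulant would vanish if moments factorized exactly between the groups. The moment--cumulant formula has at most $j^j$ terms, with coefficients at most $j!$. The joint cumulant of the bond indicators is therefore at most $(Cj)^{Cj}e^{-cr/j}$ in modulus.

Summing over positions, every joint cumulant of order $j$ of $X_\Lambda$ and $X_{\Lambda'}$ is bounded by $V(Cj)^{Cj}$. For $j=2,3$, the terms involving both parts contribute $O(L^{d-1})$. Translation invariance then gives
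\begin{equation}
\kappa_j(X_P)=|P|\chi_j+O(V/L),\qquad \text{mixed cumulants}=O(V/L).
\label{eq:cum}
\end{equation}

\medskip
{\bf Characteristic function.} Let $\varphi(a,a')=\av{e^{i\Xi}}_\beta$, where $\Xi$ is $aX+a'Q$ minus its mean and $|a|,|a'|\le\pi$. Following the idea of Dobrushin and Tirozzi \cite{DT}, condition on the spins outside all stars. The stars become independent, and each pattern has probability at least $c$.

Each star has two patterns whose values of $(X,Q)$ differ by $(4,1)$, $(0,1)$ or $(1,0)$. These cases correspond to $\Lambda$, $\Lambda'$ and the interface. If $\theta$ is the resulting phase difference, the star contributes a factor of modulus at most $1-c(1-\cos\theta)$. Hence
\[
|\varphi|\le\exp\left\{-cV\left[2-\cos(4a+a')-\cos a'\right]-cL^{d-1}(1-\cos a)\right\}.
\]
This is at most $e^{-cV(a^2+a'^2)}$ for $|a|\le\pi/4$, and at most $e^{-cL^{d-1}}$ otherwise. So $\varphi$ is smaller than any power of $1/V$ outside the disc of radius $V^{-1/2}\ln V$. Expansion at the origin also shows that the covariance matrix of $(X,Q)$ is at least $cV$. In particular $\chi_2\ge c$.

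Inside the disc we use the method of cumulants \cite{SS}. Let $N=2\lceil\ln^3V\rceil$ and $K(z)=\sum_{j=2}^N\kappa_j(\Xi)z^j/j!$. Our bounds give
\[
\kappa_2(\Xi)=O(\ln^2V),\qquad |\kappa_j(\Xi)|\le V\left(V^{-1/2}\ln^CV\right)^j\quad(3\le j\le N).
\]
Cauchy's estimate on $|z|=2$ bounds the $j$th Taylor coefficient of $e^{K}$ by $2^{-j}e^{C\ln^2V}$. For $j\le N$ this coefficient equals $\av{\Xi^j}_\beta/j!$. Truncating the series of $\av{e^{i\Xi}}_\beta$ at degree $N-1$ makes an error of at most $\av{\Xi^N}_\beta/N!$. Thus $\varphi-e^{K(i)}$ is smaller than any power of $1/V$.

\medskip
{\bf Local expansion.} Expand $e^{K(i)}$ about its Gaussian factor to a fixed order $q\ge10$, and invert the Fourier transform. By (\ref{eq:EU}), the prescribed $Q$ is within $O(\sqrt V)$ of its mean. Conditioning on it gives, uniformly in $k$,
\begin{equation}
p_k=\frac{Z}{\sigma\sqrt{2\pi}}\left\{e^{-y^2/2}\Big[1+\sum_{j=1}^qV^{-j/2}G_j(y)\Big]+O(V^{-q/2})\right\},
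\qquad y=\frac{k-k_0}\sigma .
\label{eq:edge}
\end{equation}
Here $k_0$ and $\sigma^2$ are the conditional mean and variance in the Gaussian approximation. The factor $Z=1+O(V^{-1/2})$ does not depend on $k$, and the $G_j$ are polynomials with bounded coefficients.

Let $\Sigma$ be the covariance matrix of $(X_\Lambda,X_{\Lambda'})$. Changing $k$ at fixed $Q$ moves this vector along $\mathbf e=(1,-1)$, so $\sigma^{-2}=\mathbf e\cdot\Sigma^{-1}\mathbf e$. The first correction $V^{-1/2}G_1$ is a cubic with leading term $\lambda y^3/6$. The number $\lambda$ is the third cumulant of the combination of $X_\Lambda$ and $X_{\Lambda'}$ with coefficients $\sigma\Sigma^{-1}\mathbf e$. Equation (\ref{eq:cum}) gives
\begin{equation}
\sigma^2=\alpha(1-\alpha)\chi_2V\left[1+O(1/L)\right],\qquad
\lambda=\frac{(1-2\alpha)\chi_3}{\sqrt{\alpha(1-\alpha)\chi_2^3V}}+O\!\left(\frac1{L\sqrt V}\right).
\label{eq:lambda}
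\end{equation}

\medskip
{\bf The affinity.} Fix $w>0$ and take $q\ge w^2+10$. In the window $|y|\le w\sqrt{\ln V}$, the remainder in (\ref{eq:edge}) is a relative error $O(V^{-5})$. A centred difference with step $1/\sigma$ in $y$ then gives
\[
\sigma\Gamma_k=y-V^{-1/2}G_1'(y)+O\!\left(V^{-1}(1+|y|)^C\right).
\]

By (\ref{eq:edge}), the levels outside the window have total probability $O(V^{1-w^2/2})$. On those that are $\eta_*$-regular, (b) applied at $k\pm1$ gives $|\Gamma_k|\le V^C$, with $C$ independent of $w$. The remaining levels contribute at most $e^{-cV+o(V)}$ to $\av{\Gamma^2}$, by (c) and (\ref{eq:tail}). Choosing $w$ large, we obtain over the whole spectrum
\[
\sigma\Gamma=(\text{affine function of }y)-\frac\lambda2y^2+\xi,\qquad \av{\xi^2}=O(V^{-2}).
\]

By (\ref{eq:edge}), the first four moments of $y$ are Gaussian up to $O(V^{-1/2})$. Hence $v/\sigma^2=1+O(V^{-1/2})$, and the squared distance from $y^2$ to the affine functions is $2+O(V^{-1/2})$. Both $B$ and $\av\Gamma$ are exponentially small, because $b\le e^{-cV}$. Equation (\ref{eq:id2}) now gives $\Pi=1+\lambda^2/2+O(V^{-3/2})$. Inserting (\ref{eq:lambda}) and using $L\le\sqrt V$, we arrive at the following.

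\medskip\noindent
{\bf Result 4.} {\it For $d\ge2$ and $0\le\beta\ne\beta_c$, under (\ref{eq:ass}) and (\ref{eq:EU}),}
\begin{equation}
\Pi=1+\frac{(1-2\alpha)^2}{2\alpha(1-\alpha)}\,\frac{\chi_3^2}{\chi_2^3}\,\frac1V+O\!\left(\frac1{LV}\right),
\label{eq:final}
\end{equation}
{\it where $\chi_2$, $1/\chi_2$ and $\chi_3$ remain bounded. By Result 3, $\Pi$ tends to $1$ strictly from above, even when the $1/V$ term vanishes.}

\section{\label{sec:Concl}Discussion and Conclusions}

We have proved the uncertainty relation for the two models studied numerically in Ref.~\cite{TVP}, and extended it to ferromagnets in every dimension $d\ge2$. For the difference affinity the mechanism is the same in both models. The number of states grows very quickly just inside the edges of the spectrum. The affinity is large there, and its contribution outweighs the boundary term in (\ref{eq:id1}).

The correction (\ref{eq:final}) can be written in measurable quantities. Let $c_H$ be the canonical specific heat per spin at temperature $T=1/\beta$, with Boltzmann's constant equal to one. Then $\chi_2=T^2c_H$ and $\chi_3=T^2\,d\chi_2/dT$, so that
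\begin{equation}
\Pi-1=\frac{(1-2\alpha)^2}{2\alpha(1-\alpha)V}\,
\frac{\left(2c_H+T\,dc_H/dT\right)^2}{c_H^3}+O\!\left(\frac1{LV}\right).
\end{equation}
The leading term is half the squared skewness of the system energy, as for the independent sums treated in Ref.~\cite{BCG}. If the system is used as a thermometer, this term vanishes when thermometer and body have the same size.

Some questions remain open. For the paramagnet with the difference affinity, the best threshold per boundary state lies between $e^{-5}$ and $1/64$. We have not decided whether $b\le0.01$ always suffices in that case. The threshold $10^{-6}$ for the logarithmic affinity has not been optimized. For the ferromagnet we give no numerical value of $L_0$, and at the critical energy we have proved $\Pi>1$ without determining its limit.

\end{document}
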